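\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\title{an elementary proof that hypertoric varieties are faithfully tropicalized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\relint}{\operatorname{relint}}
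\newcommand{\trunc}{\operatorname{trunc}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{introcones}{Theorem \ref{thm:cones}}
\newtheorem*{introfaithful}{Theorem \ref{thm:faithful}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Kutler described the tropicalization of a hypertoric variety in its Lawrence embedding, and deduced from a theorem of Gubler, Rabinoff, and Werner that the tropicalization map has a unique continuous section. We give a formula for this section and verify it from the definitions, using the ultrametric inequality and a density argument. We also give a short proof of the polyhedral description.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives elementary proofs of two theorems of Kutler \cite{K16} on the hypertoric variety $\fM_{\cA}$ of an affine hyperplane arrangement $\cA$. These varieties originate in work of Bielawski and Dancer \cite{BD00}. Each one comes with a closed embedding in a Lawrence toric variety $\fB_{\cA}$ \cite{HS02}, and hence with a continuous surjection from its Berkovich space $\fM_{\cA}^{\an}$ to a tropicalization $\Trop(\fM_{\cA})$. Kutler decomposed $\Trop(\fM_{\cA})$ into cones, and showed that it is \textbf{faithful}, meaning that this surjection has a continuous section.

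His proof of faithfulness uses the cones to check a criterion of Gubler, Rabinoff, and Werner \cite[Theorem 8.14]{GRW17}. The section itself comes from their theory. It picks out a Shilov boundary point in each fiber of tropical multiplicity one \cite{GRW16}, and its continuity across torus orbits rests on a study of limits of such points. Cummings and Manon \cite[Remark 5.15]{CM20} later indicated a second route, over $\CC$. They use polyhedral divisors and Khovanskii bases to produce a well-poised embedding of $\fM_{\cA}$, and again obtain the section from the work of Gubler, Rabinoff, and Werner.

We avoid this theory altogether. Write a regular function $f$ as a sum of monomials. At a tropical point where the terms have distinct values, every valuation in the fiber assigns to $f$ the smallest of these values. Suppose that, for each $f$, such points are dense. Then the rule ``take the smallest term'' satisfies each axiom of a valuation on a dense set, and so satisfies it everywhere, including the toric boundary. Any continuous section must obey the same rule. Existence, continuity, and uniqueness thus come from a single observation (Proposition \ref{prop:criterion}). For $\fM_{\cA}$, suitable monomials can be written down by hand (Lemma \ref{lem:span}).

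The remaining step is to lift convergent sequences along a natural map $\Trop(\fB_{\cA}) \to \Trop(\AA^E)$, where $E$ indexes the hyperplanes (Lemma \ref{lem:lift}). This step also yields the polyhedral description, which is \cite[Theorem 6.1]{K16}. That description presupposes the following condition on the ground field $K$ and the normal vectors $a_e \in \ZZ^d$ of $\cA$:
\begin{equation} \label{eq:star}
\text{every nonzero $d \times d$ minor of $(a_e)_{e \in E}$ has valuation $0$ in $K$.} \tag{$*$}
\end{equation}
The condition is automatic if $\cA$ is unimodular or the residue characteristic is zero. It is left implicit in \cite{K16}, and whenever it fails, so does the description (Remark \ref{rem:star}).

\begin{introcones}
Assume \eqref{eq:star}. Then $\Trop(\fM_{\cA})$ is partitioned by the relative interiors of cones $C^{(F,\cR)}_{\cF}$, one for each flat $F$, face $\cR$ of $\cA_F$, and flag $\cF$ starting at $F$. The cone $C^{(F,\cR)}_{\cF}$ has dimension $d + \ell(\cF) - \codim \cR$. Its closure is a union of cones, and contains $C^{(F',\cR')}_{\cF'}$ exactly when
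\begin{itemize}
\item $F \subseteq F'$ and $\cR' \subseteq \overline{\cR}$, and
\item $F'$ belongs to $\cF$ and $\trunc_{F'}(\cF)$ refines $\cF'$.
\end{itemize}
For fixed $F$ and $\cR$, the cones form a fan with support $\Trop(\fM_{\cA} \cap O(\sigma_{F,\cR}))$, balanced with all weights equal to one.
\end{introcones}

Faithfulness is \cite[Theorem 6.3]{K16}. Our proof of it uses neither \eqref{eq:star} nor Theorem \ref{thm:cones}, and it involves no multiplicities, initial degenerations, or affinoid algebras.

\begin{introfaithful}
For every $\cA$ and every $K$, the map $\trop \colon \fM_{\cA}^{\an} \to \Trop(\fM_{\cA})$ has exactly one continuous section.
\end{introfaithful}

The closest precedent for our method is due to Draisma and Postinghel \cite{DP16}, who followed the explicit treatment of the Grassmannian of planes in \cite{CHW14}. They construct a section for a linear space from monomial valuations, one basis at a time, and glue the pieces by noting that each valuation is the least in its fiber. We borrow both ideas. Our formula also has the shape of the one they use to move valuations by a torus action, although their general results on torus actions give sections only over the dense torus. The spanning sets of monomials below are akin to the adapted bases of Kaveh and Manon \cite{KM19}, and uniqueness is derived from a density hypothesis already in \cite[Theorem 10.6]{GRW16}. The point here is that density also gives existence and continuity up to the boundary.

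Section \ref{sec:arrangements} fixes notation for arrangements. Section \ref{sec:trop} contains the criterion for a section, followed by two known facts about linear spaces. We treat $\fB_{\cA}$ in Section \ref{sec:ltv} and $\fM_{\cA}$ in Section \ref{sec:htv}, and prove both theorems in Section \ref{sec:main}.

\medskip
\noindent\textbf{Notation.} We write $\TT = \RR \cup \{\infty\}$, with the order topology. The field $K$ is complete for a possibly trivial non-Archimedean valuation $v \colon K \to \TT$. The letters $M$ and $N$ denote dual lattices of rank $d$, a subscript $\RR$ denotes extension of scalars, and $\delta_e$ is a standard basis vector of $\ZZ^E$.

\section{Arrangements and flags} \label{sec:arrangements}

Let $(a_e)_{e \in E}$ be a finite family of primitive vectors generating $N$, and let $r \in \ZZ^E$. The \textbf{arrangement} $\cA$ consists of the zero sets in $M_{\RR}$ of the functions
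\[ \lambda_e(m) = \langle m, a_e \rangle + r_e. \]
Taking $r = 0$ gives the central arrangement $\cA_0$, and keeping only the indices in $S \subseteq E$ gives the \textbf{localization} $\cA_S$. A \textbf{face} $\cR$ of $\cA_S$ is a nonempty set obtained by prescribing the sign ($+$, $0$, or $-$) of $\lambda_e$ for each $e \in S$. Replacing strict inequalities by weak ones gives $\overline{\cR}$.

A set $F \subseteq E$ is a \textbf{flat} if it contains every $e$ for which $a_e$ lies in the real span of $\{a_f \mid f \in F\}$. A \textbf{flag} $\cF$ of length $\ell(\cF) = k$ \textbf{starting at} $F$ is a chain of flats
\[ F = F_0 \subsetneq F_1 \subsetneq \cdots \subsetneq F_k = E. \]
In the language of \cite{K16}, this is a flag of flats of the restriction $\cA_0^F$. Discarding the members before $F_i$ gives the flag $\trunc_{F_i}(\cF)$. We view flags as sets of flats. Thus, if $\cF'$ starts at $F'$, then $\cF' \subseteq \cF$ says that $F'$ belongs to $\cF$ and $\trunc_{F'}(\cF)$ refines $\cF'$.

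Identify $\RR^{E \setminus S}$ with the set of $\eta \in \TT^E$ that are infinite exactly on $S$. The flag $\cF$ determines a $k$-dimensional cone $\beta_{\cF} \subseteq \RR^{E \setminus F}$, consisting of the vectors with a constant value $t_i$ on each $F_i \setminus F_{i-1}$, where $t_1 \geq \cdots \geq t_k$. For fixed $F$, these cones make up the \textbf{Bergman fan} of $\cA_0^F$, which is pure and is balanced with all weights equal to one; see \cite{AK06} and \cite[Chapter 4]{MS15}.

The closure of $\beta_{\cF}$ in $\TT^E$ is obtained by allowing $t_i = \infty$. For $\eta \in \TT^E$, consider the chain of sets $\{e \mid \eta_e \geq t\}$, $t \in \TT$. It equals $\cF$ exactly when $\eta \in \relint \beta_{\cF}$, and is contained in $\cF$ exactly when $\eta \in \overline{\beta_{\cF}}$. Hence the cones have disjoint relative interiors, each $\overline{\beta_{\cF}}$ is a union of cones, and
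\begin{equation} \label{eq:flags}
\beta_{\cF'} \subseteq \overline{\beta_{\cF}} \quad \Longleftrightarrow \quad \cF' \subseteq \cF.
\end{equation}

\section{Tropicalization and sections} \label{sec:trop}

We first recall the definitions, for which see \cite{P09} or \cite[Section 6.2]{MS15}. If $X = \Spec A$, then $X^{\an}$ is the set of \textbf{valuations} on $A$, with the topology of pointwise convergence. These are the maps $\nu \colon A \to \TT$ extending $v$ such that $\nu(fg) = \nu(f) + \nu(g)$ and $\nu(f+g) \geq \min(\nu(f), \nu(g))$. For general $X$, one glues along an affine open cover.

A pointed rational fan $\Delta$ in $N_{\RR}$ gives a toric variety $Y_{\Delta}$, with charts $Y_{\sigma} = \Spec K[\sigma^{\vee} \cap M]$ and orbits $O(\sigma)$. The space $\Trop(Y_{\Delta})$ is glued from the open charts
\[ \Trop(Y_{\sigma}) = \Hom(\sigma^{\vee} \cap M, \TT) = \bigsqcup_{\tau \preceq \sigma} N_{\RR}(\tau), \qquad N_{\RR}(\tau) = N_{\RR}/\RR\tau, \]
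also topologized by pointwise convergence. Here the class of $w \in N_{\RR}$ in $N_{\RR}(\tau)$ sends $u$ to $\langle u, w \rangle$ if $u \in \tau^{\perp}$, and to $\infty$ otherwise. The map $\trop \colon Y_{\Delta}^{\an} \to \Trop(Y_{\Delta})$ is given by $\trop(\nu)(u) = \nu(\chi^u)$. The preimage of $\Trop(Y_{\sigma})$ is $Y_{\sigma}^{\an}$, and that of $N_{\RR}(\sigma)$ is $O(\sigma)^{\an}$. For a closed subscheme $X \subseteq Y_{\Delta}$, we put $\Trop(X) = \trop(X^{\an})$.

Say that $C \subseteq N_{\RR}$ \textbf{separates} $U \subseteq M$ if, for all distinct $u, u' \in U$, the function $\langle u - u', \cdot \rangle$ is nonconstant on every nonempty relatively open subset of $C$. In the next statement, $M$ may be any lattice.

\begin{prop} \label{prop:criterion}
Let $X \subseteq Y_{\Delta}$ be a closed subscheme, and let $C_1, \ldots, C_n$ be subsets of $\Trop(X) \cap N_{\RR}$ whose union is dense in $\Trop(X)$. Suppose that for each $i$ and each maximal cone $\sigma$, there is a set $U \subseteq \sigma^{\vee} \cap M$, separated by $C_i$, such that the monomials $\chi^u$ with $u \in U$ span $K[X \cap Y_{\sigma}]$ over $K$. Then $\trop \colon X^{\an} \to \Trop(X)$ has exactly one continuous section.
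\end{prop}

\begin{proof}
Fix $\sigma$, $C = C_i$, and $U$, and let $\overline{C}$ be the closure of $C$ in $\Trop(X \cap Y_{\sigma})$. For each $f \in K[X \cap Y_{\sigma}]$, choose a finite expansion $f = \sum c_u \chi^u$ with $u \in U$ and $c_u \in K^{\times}$, and define a continuous function $h_f \colon \overline{C} \to \TT$ by
\[ h_f(\omega) = \min_u \big( v(c_u) + \omega(u) \big). \]
Let $G_f$ be the set of points of $C$ at which the terms of this minimum are pairwise distinct. Every valuation $\nu$ lying over $\omega \in \overline{C}$ satisfies
\begin{equation} \label{eq:key}
\nu(f) \geq h_f(\omega), \quad \text{with equality if $\omega \in G_f$.}
\end{equation}
The set $C \setminus G_f$ is a finite union of level sets of functions $\langle u - u', \cdot \rangle$, so $G_f$ is open and dense in $C$. Any finite intersection of such sets is therefore dense in $\overline{C}$. Since some valuation lies over each point of $C$, it follows from \eqref{eq:key} that each relation
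\[ h_{fg} = h_f + h_g, \qquad h_{f+g} \geq \min(h_f, h_g), \qquad h_{c\chi^u}(\omega) = v(c) + \omega(u), \]
where $c \in K$ and $u \in \sigma^{\vee} \cap M$ are arbitrary, holds on a dense subset of $\overline{C}$. By continuity, it holds on all of $\overline{C}$. These relations say that $s(\omega) \colon f \mapsto h_f(\omega)$ is a valuation lying over $\omega$. Thus $s$ is a continuous section over $\overline{C}$.

By \eqref{eq:key}, $s(\omega)$ is the pointwise least valuation over $\omega$, so it does not depend on $i$. The finitely many closed sets $\overline{C_i}$ cover $\Trop(X \cap Y_{\sigma})$, and we obtain a continuous section $s$ over this chart.

Let $s'$ be a continuous section over an open subset $W$ of the chart. By \eqref{eq:key}, we have $s'(\omega)(f) = h_f(\omega)$ on $W \cap G_f$, and hence on $W \cap \overline{C}$. As $f$ and $i$ are arbitrary, $s' = s|_W$. This proves uniqueness, and shows that the sections over different charts agree on overlaps.
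\end{proof}

Now let $L \subseteq \AA^E$ be the linear space defined by the equations $\sum n_e x_e = 0$, one for each integer relation $\sum n_e a_e = 0$. Its space of linear forms is $N \otimes K$, with $x_e$ corresponding to $a_e \otimes 1$. This element is nonzero because $a_e$ is primitive.

Call $B \subseteq E$ a \textbf{basis} if $(x_b)_{b \in B}$ is a basis of $N \otimes K$, so that $K[L] = K[x_b \mid b \in B]$. Any weights $\eta_b \in \TT$ then define the \textbf{monomial valuation} $\sum c_{\alpha} x^{\alpha} \mapsto \min (v(c_{\alpha}) + \sum_b \alpha_b \eta_b)$ on $K[L]$, where $0 \cdot \infty = 0$. Write $x_e = \sum_{b \in B} c^B_{eb} x_b$. Every $\eta \in \Trop(L)$ satisfies
\begin{equation} \label{eq:linear}
\eta_e \geq \min_{b \in B} \big( v(c^B_{eb}) + \eta_b \big) \quad \text{for all $e \in E$.}
\end{equation}
Let $D_B$ be the set of $\eta \in \RR^E$ for which all of these are equalities. It is the graph of a continuous function, so the projection $D_B \to \RR^B$ is a homeomorphism. The sets $D_B$ are the local tropical linear spaces of \cite{R13}, and the following fact is familiar from there and from \cite[Section 2]{DP16}.

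\begin{lem} \label{lem:bases}
The union of the sets $D_B$ is a dense subset of $\Trop(L)$.
\end{lem}

\begin{proof}
Monomial valuations show that $D_B \subseteq \Trop(L)$. Fix a point $\zeta$ in one of these sets, and let $\eta \in \Trop(L)$. For $t \in \RR$, the vector with coordinates $\eta'_e = \min(\eta_e, \zeta_e + t)$ is finite and satisfies \eqref{eq:linear} for every basis. It tends to $\eta$ as $t \to \infty$, so it suffices to place $\eta'$ in some $D_B$.

Write $\det B$ for the determinant of $(a_b)_{b \in B}$, an integer defined up to sign. Choose a basis $B$ maximizing $\sum_{b \in B} \eta'_b - v(\det B)$. If $c^B_{eb} \neq 0$, then replacing $b$ by $e$ gives a basis whose determinant in $K$ is $\pm c^B_{eb} \det B$. Maximality yields $\eta'_e \leq v(c^B_{eb}) + \eta'_b$, and so $\eta' \in D_B$.
\end{proof}

The next lemma is essentially due to Ardila and Klivans \cite{AK06}. It is needed only for Theorem \ref{thm:cones}, and we include a proof to show where \eqref{eq:star} enters.

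\begin{lem} \label{lem:bergman}
If \eqref{eq:star} holds, then $\Trop(L)$ is the union of all the cones $\beta_{\cF}$.
\end{lem}

\begin{proof}
By \eqref{eq:star}, the $x_e$ over $K$ and the $a_e$ over $\RR$ define the same matroid, and every nonzero $c^B_{eb}$ has valuation zero. Let $\eta \in \Trop(L)$ and $S = \{e \mid \eta_e \geq t\}$. Applying \eqref{eq:linear} to a basis containing a maximal independent subset of $S$ shows that $S$ is a flat. So $\eta$ lies in some $\beta_{\cF}$.

Conversely, any flag is contained in one of the form $\emptyset = F_0 \subsetneq \cdots \subsetneq F_d = E$. Choose $b_i \in F_i \setminus F_{i-1}$ to get a basis. For $e \in F_i \setminus F_{i-1}$, the expansion of $x_e$ involves $x_{b_i}$ and no later basis element. The monomial valuation with weights $\infty \geq t_1 \geq \cdots \geq t_d$ therefore takes the value $t_i$ on $x_e$.
\end{proof}

\section{The Lawrence toric variety} \label{sec:ltv}

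Embed $M$ in $\ZZ^E$ by $m \mapsto (\langle m, a_e \rangle)_e$, and set
\[ \tM = \{ (u^+, u^-) \in \ZZ^E \oplus \ZZ^E \mid u^+ - u^- \in M \}. \]
The coordinates $u_e^{\pm}$ define elements $\rho_e^{\pm}$ of the dual lattice $\tN$. The \textbf{Lawrence toric variety} $\fB_{\cA}$ is the toric variety of the inner normal fan $\Delta_{\cA}$ of the polyhedron
\[ P = \{ (u^+, u^-) \in \RR_{\geq 0}^E \times \RR_{\geq 0}^E \mid u^+ - u^- \in r + M_{\RR} \}, \]
which has full dimension in a translate of $\tM_{\RR}$. This is the polyhedral form of the GIT quotient in \cite{HS02}.

For $S \subseteq E$ and a face $\cR$ of $\cA_S$, let $\sigma_{S,\cR}$ be the cone generated by those $\rho_e^{\pm}$ for which $e \in S$ and $\pm\lambda_e \leq 0$ on $\cR$. We call $S$ the \textbf{index set} of this cone. The following is \cite[Proposition 4.1]{K16}, which we read off from a parametrization of $P$.

\begin{prop} \label{prop:fan}
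The assignment $(S, \cR) \mapsto \sigma_{S,\cR}$ is a bijection onto $\Delta_{\cA}$, and $\dim \tN_{\RR}(\sigma_{S,\cR}) = |E \setminus S| + \dim \cR$. We have $\sigma_{S,\cR} \preceq \sigma_{S',\cR'}$ exactly when $S \subseteq S'$ and $\cR' \subseteq \overline{\cR}$.
\end{prop}

\begin{proof}
The formula $u_e^{\pm} = t_e + \max(\pm\lambda_e(m), 0)$ defines a piecewise linear bijection $M_{\RR} \times \RR_{\geq 0}^E \to P$. The coordinate $u_e^{\pm}$ vanishes exactly when $t_e = 0$ and $\pm\lambda_e(m) \leq 0$. The relatively open faces of $P$ are found by prescribing which coordinates vanish, so they are the images of the sets $\cR \times \RR_{>0}^{E \setminus S}$, where $t_e = 0$ for $e \in S$. The normal cone of a face is generated by the coordinates vanishing on it, and its codimension is the dimension of the face. Finally, normal cones are ordered by inclusion of these sets of coordinates, which is the stated relation.
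\end{proof}

In particular, the maximal cones come from the vertices of $P$. They are the cones $\sigma_{E,\xi}$ for the vertices $\xi$ of $\cA$, as in \cite{HS02, K16}.

\section{The hypertoric variety} \label{sec:htv}

The element $\epsilon_e = (\delta_e, \delta_e)$ of $\tM$ is nonnegative on all the vectors $\rho_f^{\pm}$, so $x_e = \chi^{\epsilon_e}$ is a regular function on $\fB_{\cA}$. These functions define a morphism $\Phi \colon \fB_{\cA} \to \AA^E$, and the \textbf{hypertoric variety} is $\fM_{\cA} = \Phi^{-1}(L)$.

The tropical counterpart of $\Phi$ is the continuous map
\[ \phi \colon \Trop(\fB_{\cA}) \to \TT^E, \qquad \phi(\omega)_e = \omega(\epsilon_e). \]
If $\sigma$ has index set $S$, then $\phi$ restricts to a linear map $\tN_{\RR}(\sigma) \to \RR^{E \setminus S}$. Since $\phi(\rho_e^{\pm}) = \delta_e$, this map is surjective on lattices. A splitting gives identifications
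\begin{equation} \label{eq:split}
O(\sigma) \cong \GG_m^{E \setminus S} \times \GG_m^n, \qquad \tN_{\RR}(\sigma) \cong \RR^{E \setminus S} \times \RR^n,
\end{equation}
under which $\Phi$ and $\phi$ are the first projections. Then $\fM_{\cA} \cap O(\sigma)$ is the product $(L \cap \GG_m^{E \setminus S}) \times \GG_m^n$, with tropicalization $\Trop(L \cap \GG_m^{E \setminus S}) \times \RR^n$. Taking the union over $\sigma$, we get
\begin{equation} \label{eq:preimage}
\Trop(\fM_{\cA}) = \phi^{-1}(\Trop(L)).
\end{equation}

We next find the monomials required by Proposition \ref{prop:criterion}. Call $u^+ - u^- \in M$ the \textbf{degree} of $u \in \tM$.

\begin{lem} \label{lem:span}
Let $\sigma$ be a maximal cone. There are elements $u_m \in \sigma^{\vee} \cap \tM$, one of each degree $m \in M$, such that for every basis $B$ the monomials
\[ \chi^{u_m} \prod_{b \in B} x_b^{\alpha_b}, \qquad m \in M, \quad \alpha \in \ZZ_{\geq 0}^B, \]
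span $K[\fM_{\cA} \cap Y_{\sigma}]$ over $K$.
\end{lem}

\begin{proof}
The elements of degree $m$ are $(m, 0) + \sum k_e \epsilon_e$ with $k \in \ZZ^E$. Such an element is nonnegative on $\rho_e^+$ when $k_e \geq -\langle m, a_e \rangle$, and on $\rho_e^-$ when $k_e \geq 0$. As $\sigma$ has index set $E$, membership in $\sigma^{\vee}$ amounts to a separate lower bound on each $k_e$. Let $u_m$ attain all of these bounds. Then the $\chi^{u_m}$ generate $K[Y_{\sigma}]$ as a module over $K[x_e \mid e \in E]$. On $\fM_{\cA}$, each $x_e$ is a linear combination of the $x_b$ with $b \in B$.
\end{proof}

\section{The tropical hypertoric variety} \label{sec:main}

For a flat $F$, a face $\cR$ of $\cA_F$, and a flag $\cF$ starting at $F$, put
\[ C^{(F,\cR)}_{\cF} = \phi^{-1}(\beta_{\cF}) \cap \tN_{\RR}(\sigma_{F,\cR}). \]

\begin{thm} \label{thm:cones}
Assume \eqref{eq:star}. Then $\Trop(\fM_{\cA})$ is partitioned by the relative interiors of the cones $C^{(F,\cR)}_{\cF}$. The cone $C^{(F,\cR)}_{\cF}$ has dimension $d + \ell(\cF) - \codim \cR$. Its closure is a union of cones, and contains $C^{(F',\cR')}_{\cF'}$ exactly when
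\begin{itemize}
\item $F \subseteq F'$ and $\cR' \subseteq \overline{\cR}$, and
\item $F'$ belongs to $\cF$ and $\trunc_{F'}(\cF)$ refines $\cF'$.
\end{itemize}
For fixed $F$ and $\cR$, the cones form a fan with support $\Trop(\fM_{\cA} \cap O(\sigma_{F,\cR}))$, balanced with all weights equal to one.
\end{thm}

The closures are computed by the following lemma, which concerns only the ambient toric variety.

\begin{lem} \label{lem:lift}
Let $\tau \in \Delta_{\cA}$ have index set $S$, let $Z$ be any subset of $\RR^{E \setminus S}$, and put $C = \phi^{-1}(Z) \cap \tN_{\RR}(\tau)$. A point $\omega \in \tN_{\RR}(\sigma)$ lies in the closure of $C$ if and only if $\tau \preceq \sigma$ and $\phi(\omega)$ lies in the closure of $Z$ in $\TT^E$.
\end{lem}

\begin{proof}
The conditions are necessary because $\Trop(Y_{\sigma})$ is open and $\phi$ is continuous. Assume that they hold. Choose $\eta_i \in Z$ tending to $\phi(\omega)$, and a representative $w \in \tN_{\RR}$ of $\omega$. Let $S' \supseteq S$ be the index set of $\sigma$. For $e \in S'$, let $\gamma_e$ be the average of the one or two generators of $\sigma$ indexed by $e$ (these vectors also appear in the proof of \cite[Lemma 6.2]{K16}). For $e \notin S'$, let $\gamma_e = \rho_e^+$. Let $\omega_i \in \tN_{\RR}(\tau)$ be the class of
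\[ w_i = w + \sum_{e \in E} t_{i,e} \gamma_e, \qquad t_{i,e} = \begin{cases} i & \text{if $e \in S$,} \\ \eta_{i,e} - \phi(w)_e & \text{if $e \notin S$.} \end{cases} \]
Since $\phi(\gamma_e) = \delta_e$, we have $\phi(\omega_i) = \eta_i$, and so $\omega_i \in C$. Note that $t_{i,e} \to \infty$ for $e \in S'$, while $t_{i,e} \to 0$ for $e \notin S'$.

Let $u \in \sigma^{\vee} \cap \tM$. The numbers $\langle u, \gamma_e \rangle$ with $e \in S'$ are nonnegative, and they all vanish exactly when $u \in \sigma^{\perp}$. If $u \in \sigma^{\perp}$, it follows that $\omega_i(u) = \langle u, w_i \rangle \to \langle u, w \rangle$. Otherwise $\omega_i(u) \geq \langle u, w_i \rangle \to \infty$. In both cases the limit is $\omega(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
By \eqref{eq:preimage} and Lemma \ref{lem:bergman}, $\Trop(\fM_{\cA})$ meets $\tN_{\RR}(\sigma_{F,\cR})$ only when $F$ is a flat. In that case \eqref{eq:split} identifies the intersection, compatibly with lattices, with the product of the Bergman fan of $\cA_0^F$ and $\RR^n$, and it identifies $C^{(F,\cR)}_{\cF}$ with $\beta_{\cF} \times \RR^n$. Proposition \ref{prop:fan} gives $n = \dim \cR = d - \codim \cR$. The claims about the partition, the dimensions, and the balanced fans follow.

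By Lemma \ref{lem:lift} and Proposition \ref{prop:fan}, the closure of $C^{(F,\cR)}_{\cF}$ is the part of $\phi^{-1}(\overline{\beta_{\cF}})$ lying in the strata $\tN_{\RR}(\sigma_{F',\cR'})$ with $F \subseteq F'$ and $\cR' \subseteq \overline{\cR}$. This is a union of cones because $\overline{\beta_{\cF}}$ is. Since $\phi$ maps $C^{(F',\cR')}_{\cF'}$ onto $\beta_{\cF'}$, the closure relation now follows from \eqref{eq:flags}.
\end{proof}

\begin{thm} \label{thm:faithful}
For every $\cA$ and every $K$, the map $\trop \colon \fM_{\cA}^{\an} \to \Trop(\fM_{\cA})$ has exactly one continuous section.
\end{thm}

\begin{proof}
For each basis $B$, let $C_B = \phi^{-1}(D_B) \subseteq \tN_{\RR}$. By \eqref{eq:preimage}, Lemma \ref{lem:bases}, and Lemma \ref{lem:lift} with $\tau = \{0\}$, the union of the $C_B$ is a dense subset of $\Trop(\fM_{\cA})$. By Proposition \ref{prop:criterion}, it remains to check that $C_B$ separates the exponents $u_m + \sum_{b \in B} \alpha_b \epsilon_b$ of Lemma \ref{lem:span}.

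Write $\tN_{\RR} = N_{\RR} \times \RR^E$, where $(y, \eta)$ takes the value $\langle m, y \rangle + \sum k_e \eta_e$ on $(m,0) + \sum k_e \epsilon_e$. Then $C_B = N_{\RR} \times D_B$, which projects homeomorphically onto $N_{\RR} \times \RR^B$. If two exponents have different degrees, their difference is a nonconstant affine function of $y$ for each fixed $\eta$. If they are distinct and have the same degree, their difference is a nonzero linear function of $(\eta_b)_{b \in B}$. In neither case is it constant on a nonempty open subset of $C_B$.
\end{proof}

Unwinding the proof, we find that at a point $\omega$ in the closure of $C_B$ in $\Trop(Y_{\sigma})$, the section is
\[ s(\omega) \Big( \sum_{m, \alpha} c_{m,\alpha} \chi^{u_m} x^{\alpha} \Big) = \min_{m, \alpha} \Big( v(c_{m,\alpha}) + \omega(u_m) + \sum_{b \in B} \alpha_b \, \omega(\epsilon_b) \Big). \]

\begin{rem} \label{rem:star}
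Condition \eqref{eq:star} cannot be weakened in Theorem \ref{thm:cones}. Suppose that it fails. Then there are vectors $a_{b_1}, \ldots, a_{b_d}$, independent over $\RR$, whose determinant is divisible by a prime $p$ with $v(p) > 0$. They are dependent modulo $p$, so on $L$ there is an integer relation
\[ \sum_i n_i x_{b_i} = p \sum_e k_e x_e, \qquad \text{with $0 \leq n_i < p$ not all zero.} \]
Let $\cF$ be the flag in which $F_i$ is the flat spanned by $b_1, \ldots, b_i$, and take $\eta \in \beta_{\cF}$ with $v(p) > t_1 > \cdots > t_d > 0$. A valuation over $\eta$ would be less than $v(p)$ on the left side and at least $v(p)$ on the right. Thus $\eta \notin \Trop(L)$, and $C^{(\emptyset, M_{\RR})}_{\cF}$ is not contained in $\Trop(\fM_{\cA})$.
\end{rem}

The proof of Theorem \ref{thm:faithful} used just one property of the fan: each maximal cone is generated by some of the vectors $\rho_e^{\pm}$, including at least one for every $e \in E$. Up to an overall sign, this property is shared by the Lawrence fans that Arbo and Proudfoot \cite{AP16} attach to tilings of the zonotope $\sum_e [-1,1] a_e$. The same proof therefore covers their hypertoric varieties, which are treated in \cite[Corollary 6.4]{K16}.

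\begin{cor}
Let $\Delta$ be any fan in $\tN_{\RR}$ with this property, and let $X \subseteq Y_{\Delta}$ be the preimage of $L$ under $(x_e)_{e \in E}$. Then $\trop \colon X^{\an} \to \Trop(X)$ has exactly one continuous section.
\end{cor}

\begin{thebibliography}{GRW17}

\bibitem[AP16]{AP16}
M.~Arbo and N.~Proudfoot, \emph{Hypertoric varieties and zonotopal tilings}, Int. Math. Res. Not. (2016), \url{arXiv:1511.09138}.

\bibitem[AK06]{AK06}
F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

\bibitem[BD00]{BD00}
R.~Bielawski and A.~S.~Dancer, \emph{The geometry and topology of toric hyperk\"{a}hler manifolds}, Comm. Anal. Geom. \textbf{8} (2000), 727--760.

\bibitem[CHW14]{CHW14}
M.~A.~Cueto, M.~H\"{a}bich, and A.~Werner, \emph{Faithful tropicalization of the Grassmannian of planes}, Math. Ann. \textbf{360} (2014), 391--437.

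\bibitem[CM20]{CM20}
J.~Cummings and C.~Manon, \emph{The well-poised property and torus quotients}, 2020, \url{arXiv:2009.09105}.

\bibitem[DP16]{DP16}
J.~Draisma and E.~Postinghel, \emph{Faithful tropicalisation and torus actions}, Manuscripta Math. \textbf{149} (2016), 315--338, \url{arXiv:1404.4715}.

\bibitem[GRW16]{GRW16}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Skeletons and tropicalizations}, Adv. Math. \textbf{294} (2016), 150--215, \url{arXiv:1404.7044}.

\bibitem[GRW17]{GRW17}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Tropical skeletons}, Ann. Inst. Fourier \textbf{67} (2017), 1905--1961, \url{arXiv:1508.01179}. Numbering as cited in \cite{K16}.

\bibitem[HS02]{HS02}
T.~Hausel and B.~Sturmfels, \emph{Toric hyperk\"{a}hler varieties}, Doc. Math. \textbf{7} (2002), 495--534.

\bibitem[KM19]{KM19}
K.~Kaveh and C.~Manon, \emph{Khovanskii bases, higher rank valuations, and tropical geometry}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 292--336, \url{arXiv:1610.00298}.

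\bibitem[K16]{K16}
M.~B.~Kutler, \emph{Faithful tropicalization of hypertoric varieties}, 2016, \url{arXiv:1604.08271}.

\bibitem[MS15]{MS15}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, Grad. Stud. Math., vol. 161, Amer. Math. Soc., Providence, RI, 2015.

\bibitem[P09]{P09}
S.~Payne, \emph{Analytification is the limit of all tropicalizations}, Math. Res. Lett. \textbf{16} (2009), 543--556.

\bibitem[R13]{R13}
F.~Rinc\'{o}n, \emph{Local tropical linear spaces}, Discrete Comput. Geom. \textbf{50} (2013), 700--713.

\end{thebibliography}

\end{document}
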